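\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title{Multiterminal Source Coding at High Resolution: The Rate Loss of Smooth Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $\ell$ dependent continuous sources that are compressed by separate encoders and reproduced, each within mean squared error $d$, by a decoder that may have side information. Zamir and Berger proved in 1999 that the minimum sum rate approaches the Shannon lower bound as $d\to0$, but the size of the remaining loss has been known only in Gaussian and other special models. We determine it for every source with finite variance whose log-density has a bounded and uniformly continuous Hessian. The loss is $\kappa d^2+o(d^2)$, where $4\kappa$ is the mean squared distance from the Hessian to the matrices that the encoders can compute locally. The converse holds for all block codes, and the optimum is attained by Berger--Tung coding with test channels that cancel the locally computable part of the Hessian. The case of one encoder gives the leading term of the Wyner--Ziv rate loss, which vanishes exactly for natural exponential families. We also find the constant for encoders that hear each other's messages. It is strictly smaller for many non-Gaussian sources, and two rounds attain it.
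\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{eparate} encoding of dependent sources costs nothing in sum rate when the reproduction is lossless \cite{SW73}. Once distortion is allowed there is usually a loss. The standard achievable rates are those of Wyner and Ziv \cite{WZ76} and of Berger and Tung \cite{Berger78,Tung78}. The latter are optimal for two Gaussian sources \cite{WTV08} and, at low distortion, for any number of Gaussian sources \cite{WCW10,WC14}. Chen, Sun, and Xu \cite{CSX26} recently proved their optimality at low distortion for two finite-alphabet sources of full support.

For general continuous sources under squared error, the main results are those of Zamir \cite{Zamir96} and of Zamir and Berger \cite{ZB99}, who showed that the loss tends to zero with the distortion $d$ (see \cite{GS24} for a survey of related bounds). Their converse is the Shannon lower bound, which also holds for cooperating encoders and so says nothing about the price of separating them. This leaves open how large the loss is, which features of the source cause it, and which codes minimize it. For Gaussian sources the loss is of order $d^2$, and its coefficient is read off the precision matrix \cite{XTZC20}. We are not aware of a matching pair of bounds on the loss for general non-Gaussian densities.

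In this work we answer these questions for smooth densities. Our upper bound for overlapping encoders extends an idea of Chen, Xie, Chang, Wang, and Wang \cite{CXCWW20}, which builds on \cite{CEK17}. For Gaussian sources and encoders with overlapping observations, they use noisy sums and differences to cancel the off-diagonal entries of the precision matrix. The reconstruction error is then white, and the Shannon lower bound is met. For a general density the precision matrix becomes the Hessian of the negative log-density, which varies with the source value. In the achievability proof each encoder cancels the part of the Hessian that it can predict. In the converse a hypothetical observation cancels all of it, which makes the sources conditionally independent while revealing very little at the scale $\sqrt d$. The part that the encoders cannot cancel turns out to be exactly the loss.

Section \ref{sec:main} defines the problem and states three theorems, which are proved in Sections \ref{sec:proof1}, \ref{sec:proof2}, and \ref{sec:proof3}. Section \ref{sec:numerical} evaluates an example, and Section \ref{sec:conclusion} lists what remains open.

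Notation: Logarithms are natural. The Euclidean and operator norms are written $\|\cdot\|$, and the Frobenius norm $\|\cdot\|_F$. The vector $(x_i)_{i\in\cS}$ is written $x_{\cS}$, and $e_i$ is the $i$-th unit vector. For a sequence $X^n=(X(1),\cdots,X(n))$, the parts before and after time $t$ are $X^{<t}$ and $X^{>t}$. Relative entropy is $D(\cdot\|\cdot)$, and $\gamma_m$ is the Gaussian law on $\mathbb{R}^\ell$ with mean $m$ and covariance $dI$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $d\downarrow0$.

\section{Problem Definition and Main Results}\label{sec:main}

Let $X\triangleq(X_1,\cdots,X_\ell)^T$ be the source vector. Let $Y$ be side information at the decoder, with values in a standard Borel space; it may be constant. Write the conditional density of $X$ as
\begin{align*}
p(x|y)=e^{-V(x,y)},\qquad H(x,y)\triangleq\nabla_x^2V(x,y).
\end{align*}
We abbreviate $H(X,Y)$ to $H$.

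\begin{definition}\label{def:regular}
The source is regular if $\E\|X\|^2<\infty$, each $V(\cdot,y)$ is twice continuously differentiable on $\mathbb{R}^\ell$, and
\begin{align*}
\|H(x,y)\|&\leq K,\\
\|H(x,y)-H(x',y)\|&\leq\omega(\|x-x'\|)
\end{align*}
for all $x,x',y$, where $K>0$ and $\omega$ is bounded and nondecreasing with $\omega(0+)=0$.
\end{definition}

Regularity is assumed throughout. Examples are nondegenerate Gaussian vectors, multivariate Student vectors with more than two degrees of freedom, and the sum of any bounded vector and independent nondegenerate Gaussian noise. Integrating the second-order Taylor bound on $V$ gives $p\leq(K/2\pi)^{\ell/2}$, so $h(X|Y)$ is finite.

Let $\bS$ be a family of subsets that covers $\{1,\cdots,\ell\}$, with one encoder for each $\cS\in\bS$. The classical problem is the partition into singletons. Let $(X(t),Y(t))$, $t=1,2,\cdots$, be independent copies of $(X,Y)$.

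\begin{definition}\label{def:rd}
A sum rate $r$ is achievable at distortion $d$ if, for every $\epsilon>0$, there are a block length $n$, messages $W_{\cS}=\phi_{\cS}(X^n_{\cS})$ in finite sets $\mathcal{C}_{\cS}$, and a reconstruction $\hat X^n=\psi((W_{\cS})_{\cS\in\bS},Y^n)$ such that
\begin{align*}
&\frac1n\sum_{\cS\in\bS}\log|\mathcal{C}_{\cS}|\leq r+\epsilon,\\
&\frac1n\sum_{t=1}^n\E[(X_i(t)-\hat X_i(t))^2]\leq d+\epsilon,\quad i=1,\cdots,\ell.
\end{align*}
The least such $r$ is denoted by $r_{\bS}(d)$.
\end{definition}

The Shannon lower bound is
\begin{align*}
r_{\bS}(d)\geq\underline r(d)\triangleq h(X|Y)-\frac\ell2\log(2\pi ed).
\end{align*}
We recall two known results for comparison. Neither is used in the proofs.

\begin{proposition}[\cite{Zamir96,ZB99}]\label{prop:ZB}
For one encoder with side information, and for two separate encoders, $r_{\bS}(d)-\underline r(d)\to0$ as $d\downarrow0$.
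\end{proposition}

\begin{proposition}[\cite{WTV08}; see \cite{XTZC20}]\label{prop:Gauss}
For two separately encoded Gaussian sources with precision matrix $(\theta_{ij})$, constant $Y$, and small $d$,
\begin{align*}
r_{\bS}(d)-\underline r(d)&=\frac12\log\frac{1+\sqrt{1+4\theta_{12}^2d^2}}{2}\\
&=\frac12\theta_{12}^2d^2+o(d^2).
\end{align*}
\end{proposition}

To state the general law, define
\begin{align}
\kappa(\bS)\triangleq\frac14\inf\E\Big\|H-\sum_{\cS\in\bS}\Psi_{\cS}(X_{\cS})\Big\|_F^2,\label{eq:kappa}
\end{align}
where each $\Psi_{\cS}$ ranges over the square-integrable functions whose values are symmetric matrices supported on $\cS\times\cS$.

\begin{theorem}\label{thm:1}
For every cover $\bS$,
\begin{align*}
r_{\bS}(d)\leq\underline r(d)+\kappa(\bS)d^2+o(d^2).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof1}.
\end{IEEEproof}

\begin{remark}\label{rmk:central}
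Suppose that $Y$ is constant and $V(x)=\sum_{\cS}V_{\cS}(x_{\cS})$, where each $V_{\cS}$ has a bounded Hessian. Then $\kappa(\bS)=0$, and $r_{\bS}(d)=\underline r(d)+o(d^2)$. This covers a single encoder observing all of $X$. It also covers a pairwise Markov random field with one encoder per edge, so the phenomenon of \cite{CEK17,CXCWW20} persists to this order without Gaussianity.
\end{remark}

Now let $\bS$ be a partition. Write $i\not\sim j$ when $i$ and $j$ lie in different blocks. The infimum in (\ref{eq:kappa}) is attained by conditional expectations, so
\begin{align*}
\kappa(\bS)&=\kappa_0(\bS)+\frac14\sum_{\cS\in\bS}\sum_{i,j\in\cS}\E[\var(H_{ij}|X_{\cS})],\\
\kappa_0(\bS)&\triangleq\frac14\sum_{(i,j):\,i\not\sim j}\E[H_{ij}^2].
\end{align*}
Our main result is that no code does better.

\begin{theorem}\label{thm:2}
For every partition $\bS$,
\begin{align*}
r_{\bS}(d)=\underline r(d)+\kappa(\bS)d^2+o(d^2).
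\end{align*}
In particular, with one encoder per source the coefficient is
\begin{align}
\frac12\sum_{i<j}\E[H_{ij}^2]+\frac14\sum_{i=1}^\ell\E[\var(H_{ii}|X_i)].\label{eq:classical}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof2}.
\end{IEEEproof}

\begin{remark}
For constant $Y$, Remark \ref{rmk:central} shows that (\ref{eq:classical}) also measures the loss against centralized coding. It vanishes only if the sources are independent, since $H_{ij}\equiv0$ for all $i\neq j$ makes $V$ additive. For Gaussian sources the second sum is zero, in agreement with Proposition \ref{prop:Gauss}.
\end{remark}

\begin{remark}
For $\ell=1$, Theorem \ref{thm:2} expands the Wyner--Ziv function. The conditional rate-distortion function is $\underline r(d)+o(d^2)$; see Remark \ref{rmk:conditional}. The Wyner--Ziv rate loss is therefore
\begin{align*}
\frac{d^2}{4}\E\left[\var\left(\left.\frac{\partial^2}{\partial x^2}\log p(X|Y)\right|X\right)\right]+o(d^2).
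\end{align*}
The coefficient is zero exactly when the second derivative does not depend on $y$, that is, when
\begin{align*}
p(x|y)=g(x)e^{\theta(y)x-c(y)}
\end{align*}
for almost every $y$. This family contains the additive Gaussian noise model, where the loss is known to be zero \cite{PCR03}. Every regular source outside the family has a strictly positive loss at all small $d$.
\end{remark}

\begin{remark}
The converse uses only the sum of the distortions, so the theorems also hold under a normalized trace constraint. Constraints $d_i=\alpha_id$ are handled by rescaling $X_i$, which multiplies the $(i,j)$ term of $\kappa(\bS)$ by $\alpha_i\alpha_j$.
\end{remark}

The two sums in (\ref{eq:classical}) have different causes, and interaction separates them. In an interactive code the encoders speak in turns. Each message is a function of the speaker's block and of all earlier messages. The number of turns, their order, and the message sets are arbitrary but fixed in advance. The decoder hears everything, and every message counts toward the sum rate. Let $r^{\mathrm{int}}_{\bS}(d)$ be the resulting analogue of $r_{\bS}(d)$.

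\begin{theorem}\label{thm:3}
For every partition $\bS$ and constant $Y$,
\begin{align*}
r^{\mathrm{int}}_{\bS}(d)=\underline r(d)+\kappa_0(\bS)d^2+o(d^2).
\end{align*}
This is achieved with two messages from each encoder.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof3}.
\end{IEEEproof}

\begin{remark}
With one encoder per source, interaction thus strictly lowers the sum rate at all small $d$ whenever some $H_{ii}$ is not a function of $X_i$ alone. A gain from interaction in two-way lossy coding was shown by Ma and Ishwar \cite{MI10} for an erasure distortion.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

For a random object $F$ and a function $\hat X$ of $F$, define
\begin{align*}
\Delta(F,\hat X)&\triangleq\E[D(P_{X|F}\|\gamma_{\hat X})]\\
&=-h(X|F)+\frac\ell2\log(2\pi d)+\frac{\E\|X-\hat X\|^2}{2d}.
\end{align*}
For $F=(U,Y)$ this gives the identity
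\begin{align}
I(X;U|Y)=\underline r(d)+\Delta(F,\hat X)-\frac{\E\|X-\hat X\|^2-\ell d}{2d}.\label{eq:identity}
\end{align}
The loss is therefore the divergence of the posterior law from white Gaussian noise. We need a standard coding theorem and an estimate of this divergence.

\begin{proposition}\label{prop:BT}
Let $U=(U_{\cS})_{\cS\in\bS}$ be a family of random vectors, and let $\hat X$ be a square-integrable function of $(U,Y)$. The sum rate $I(X;U|Y)$ is achievable with distortions $\E[(X_i-\hat X_i)^2]$ in each of the following cases.
\begin{enumerate}
\item[(a)] Without interaction, if the $U_{\cS}$ are the outputs of independent channels with inputs $X_{\cS}$.
\item[(b)] With two messages per encoder, if $Y$ is constant and $U_{\cS}=(A_{\cS},B_{\cS})$. Here the $A_{\cS}$ are as in (a), and the $B_{\cS}$ are the outputs of further independent channels whose inputs are $X_{\cS}$ and finite quantizations of all the $A_{\cS'}$.
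\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:BT}.
\end{IEEEproof}

\begin{proposition}\label{prop:posterior}
Let $f$ be twice continuously differentiable, with $\|\nabla^2f\|\leq K'$, and let $\nabla^2f$ have modulus of continuity $\omega$. For $d<1/(2K')$, the law $\mu$ with density proportional to $\exp(-\frac{\|x\|^2}{2d}-f(x))$ has a unique mode $m$. With $M\triangleq\nabla^2f(m)$,
\begin{align*}
D(\mu\|\gamma_m)&=\frac{d^2}4\|M\|_F^2+o(d^2),\\
\int(x_i-m_i)^2\mu(\mathrm{d}x)&=d-M_{ii}d^2+o(d^2).
\end{align*}
The remainders are bounded in terms of $d$, $\ell$, $K'$, and $\omega$ only.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:posterior}.
\end{IEEEproof}

Call a function a step function if it is a constant plus a finite linear combination of indicators of rectangles. Fix step functions $\Psi_{\cS}$ as in (\ref{eq:kappa}), and put
\begin{align*}
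M_0\triangleq H-\sum_{\cS\in\bS}\Psi_{\cS}(X_{\cS}).
\end{align*}
We identify a matrix supported on $\cS\times\cS$ with that submatrix. Let $n_i$ be the number of encoders that observe $X_i$, and let $\Lambda_{\cS}$ be diagonal with entries $1/(2dn_i)$, $i\in\cS$. Then $\sum_{\cS}2\Lambda_{\cS}=I/d$. Define $U_{\cS}\triangleq(A_{\cS},B_{\cS})$ by
\begin{align}
A_{\cS}&\triangleq X_{\cS}+\Lambda_{\cS}^{-1/2}N_{\cS},\label{eq:A}\\
B_{\cS}&\triangleq(\Lambda_{\cS}-\Psi_{\cS}(A_{\cS}))^{1/2}X_{\cS}+N'_{\cS},\label{eq:B}
\end{align}
where the noise vectors are independent and standard Gaussian. The square root exists for small $d$. The observation $A_{\cS}$ locates the source, and $B_{\cS}$ cancels the curvature found there. For constant $\Psi_{\cS}$, this has the role of the noisy sums and differences in \cite{CXCWW20}.

Put $\Psi\triangleq\sum_{\cS}\Psi_{\cS}(A_{\cS})$. The posterior density of $X$ given $F\triangleq(U,Y)$ is proportional to
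\begin{align*}
\exp\Big(-\frac{\|x\|^2}{2d}-V(x,Y)+\frac12x^T\Psi x+b^Tx\Big),
\end{align*}
where $b$ is a function of $U$. Let $\hat X$ be its mode. Proposition \ref{prop:posterior} applies with $M=H(\hat X,Y)-\Psi$, and in particular $\E\|X-\hat X\|^2=O(d)$. Also $A_{\cS}\to X_{\cS}$ in probability, and $\Psi_{\cS}$ is almost surely continuous at $X_{\cS}$. Hence $M\to M_0$ in probability. Since $M$ is bounded,
\begin{align}
\Delta(F,\hat X)&=\frac{d^2}4\E\|M_0\|_F^2+o(d^2),\label{eq:ach1}\\
\E[(X_i-\hat X_i)^2]&=d-\E[(M_0)_{ii}]d^2+o(d^2).\label{eq:ach2}
\end{align}

It remains to make the distortions exactly $d$. Fix $\epsilon>0$. Step functions are dense in $L^2$, so we can arrange that $\frac14\E\|M_0\|_F^2\leq\kappa(\bS)+\epsilon$. Adding constants to the diagonals of the $\Psi_{\cS}$, we can make every $(M_0)_{ii}$ have mean zero without increasing $\E\|M_0\|_F^2$.

For each $\sigma\in\{-1,1\}^\ell$, change these constants so that $M_0$ becomes $M_0-\epsilon\,\mathrm{diag}(\sigma)$. This adds $\ell\epsilon^2$ to $\E\|M_0\|_F^2$. By (\ref{eq:ach2}), the $i$-th distortion minus $d$ then has sign $\sigma_i$ for small $d$. These $2^\ell$ difference vectors lie one in each open orthant. No hyperplane through the origin has them all on one side, so their convex hull contains the origin.

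Time sharing therefore makes every distortion equal to $d$, and the last term of (\ref{eq:identity}) averages to zero. Proposition \ref{prop:BT}(a) and (\ref{eq:ach1}) give
\begin{align*}
r_{\bS}(d)\leq\underline r(d)+\Big(\kappa(\bS)+\epsilon+\frac{\ell\epsilon^2}4\Big)d^2+o(d^2).
\end{align*}
Since $\epsilon$ is arbitrary, Theorem \ref{thm:1} follows.

\begin{remark}\label{rmk:conditional}
A single encoder that observes both $X$ and $Y$ can use $\Psi=H(A,Y)$. Then $M\to0$, and the same calculation bounds the conditional rate-distortion function by $\underline r(d)+o(d^2)$.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

By Theorem \ref{thm:1}, only the lower bound needs proof. We reduce a block code to single-letter test channels, losing only a factor $1-O(\sqrt d)$ of the rate loss, and then bound all such test channels.

The reduction uses an auxiliary variable that makes the sources conditionally independent, a device of Wagner and Anantharam \cite{WA08}. The information it leaks is controlled by a strong data processing inequality. Such inequalities were used for multiterminal converses in \cite{Courtade13}, and the use of a transportation inequality to compare channel outputs is in the spirit of \cite{PW16}.

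\begin{proposition}\label{prop:decouple}
For all small $d$ there are a number $\eta=O(\sqrt d)$ and channels $\mathsf{K}_y$ from $X$ to a variable $Z$, used when $Y=y$, with the following properties.
\begin{enumerate}
\item[(a)] $X_1,\cdots,X_\ell$ are independent given $(Z,Y)$.
\item[(b)] For all $y$, all $m$, and all laws $\mu$ on $\mathbb{R}^\ell$,
\begin{align*}
D(\mathsf{K}_y\mu\|\mathsf{K}_y\gamma_m)\leq\eta D(\mu\|\gamma_m).
\end{align*}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:decouple}.
\end{IEEEproof}

\begin{proposition}\label{prop:single}
Let $\bS$ be a partition. Let $T$ be independent of $(X,Y)$, and let $W$ take finitely many values, with
\begin{align}
\Prob(W=w|X=x,Y,T)=\prod_{\cS\in\bS}q_{\cS}(w,x_{\cS},T)\label{eq:product}
\end{align}
for some nonnegative functions $q_{\cS}$. Let $\hat X$ be a function of $F\triangleq(W,T,Y)$.
\begin{enumerate}
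\item[(a)] We have $\Delta(F,\hat X)\geq\kappa_0(\bS)d^2-o(d^2)$.
\item[(b)] If $W=(W_{\cS})_{\cS\in\bS}$ and each factor is a channel $q_{\cS}(w_{\cS}|x_{\cS},T)$, then $\Delta(F,\hat X)\geq\kappa(\bS)d^2-o(d^2)$.
\end{enumerate}
The remainders do not depend on $T$, $W$, or $\hat X$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:single}.
\end{IEEEproof}

Take a code as in Definition \ref{def:rd}, and let $W\triangleq(W_{\cS})_{\cS\in\bS}$ and $F\triangleq(W,Y^n)$. Define
\begin{align*}
\Delta_t\triangleq\E[D(P_{X(t)|F,X^{<t}}\|\gamma_{\hat X(t)})].
\end{align*}
We have $n(r+\epsilon)\geq I(X^n;W|Y^n)$. The chain rule and the calculation behind (\ref{eq:identity}) give
\begin{align}
r+\epsilon\geq\underline r(d)+\frac1n\sum_{t=1}^n\Delta_t-\frac{\ell\epsilon}{2d}.\label{eq:block}
\end{align}

Generate $Z(t)$ from $(X(t),Y(t))$ as in Proposition \ref{prop:decouple}, independently over $t$. Put $F_t\triangleq(F,X^{<t},Z^{>t})$ and
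\begin{align}
\Delta'_t&\triangleq\E[D(P_{X(t)|F_t}\|\gamma_{\hat X(t)})]\nonumber\\
&=\Delta_t+I(X(t);Z^{>t}|F,X^{<t}).\label{eq:prime}
\end{align}
Since $X(t)$ and $Z^{>t}$ are independent given $(Y^n,X^{<t})$, the last term is at most the entropy of $W$. Thus $\Delta'_t$ is finite.

The Csisz\'ar sum identity states that
\begin{align}
\sum_tI(X(t);Z^{>t}|F,X^{<t})=\sum_tI(Z(t);X^{<t}|F,Z^{>t}).\label{eq:csiszar}
\end{align}
Indeed, both sides equal $\sum_{t<u}I(X(t);Z(u)|F,X^{<t},Z^{>u})$.

The law $\mathsf{K}_{Y(t)}\gamma_{\hat X(t)}$ is a function of $F$. Moreover, $Z(t)$ is independent of $F_t$ given $(X(t),Y(t))$. Therefore
\begin{align}
&I(Z(t);X^{<t}|F,Z^{>t})\nonumber\\
&\leq\E[D(P_{Z(t)|F_t}\|\mathsf{K}_{Y(t)}\gamma_{\hat X(t)})]\nonumber\\
&=\E[D(\mathsf{K}_{Y(t)}P_{X(t)|F_t}\|\mathsf{K}_{Y(t)}\gamma_{\hat X(t)})]\leq\eta\Delta'_t,\label{eq:leak}
\end{align}
by Proposition \ref{prop:decouple}(b). Combining (\ref{eq:prime})--(\ref{eq:leak}) yields
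\begin{align}
\sum_{t=1}^n\Delta_t\geq(1-\eta)\sum_{t=1}^n\Delta'_t.\label{eq:reduction}
\end{align}

Now fix $t$ and let $T\triangleq(X^{<t},Y^{<t},Z^{>t},Y^{>t})$. This variable is independent of $(X(t),Y(t))$, and $F_t=(W,T,Y(t))$. Given $(X(t),Y(t),T)$, the only unknown input of encoder $\cS$ is $X_{\cS}^{>t}$. The blocks of $\bS$ are disjoint, so by Proposition \ref{prop:decouple}(a) these inputs are conditionally independent. Their conditional laws depend only on $T$.

The hypothesis of Proposition \ref{prop:single}(b) therefore holds, and $\Delta'_t\geq\kappa(\bS)d^2-o(d^2)$ uniformly in $t$ and in the code. Substituting this into (\ref{eq:reduction}) and (\ref{eq:block}), and letting $\epsilon\to0$, gives
\begin{align*}
r_{\bS}(d)\geq\underline r(d)+(1-\eta)(\kappa(\bS)d^2-o(d^2)).
\end{align*}
Since $\eta\to0$, Theorem \ref{thm:2} follows.

\section{Proof of Theorem \ref{thm:3}}\label{sec:proof3}

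For achievability, keep (\ref{eq:A}) and let $A\in\mathbb{R}^\ell$ collect all the $A_{\cS}$. In (\ref{eq:B}), replace $\Psi_{\cS}(A_{\cS})$ by a step function $\Psi_{\cS}(A)$, still supported on $\cS\times\cS$. Proposition \ref{prop:BT}(b) permits this.

The posterior has the same form as before. Hence (\ref{eq:ach1}) and (\ref{eq:ach2}) hold with $M_0=H-\sum_{\cS}\Psi_{\cS}(X)$. Each $\Psi_{\cS}(X)$ can now approximate the whole $\cS\times\cS$ block of $H$. Thus $\frac14\E\|M_0\|_F^2$ can be made arbitrarily close to $\kappa_0(\bS)$. The time-sharing step is unchanged.

For the converse, let $W$ be the entire transcript. The derivation of (\ref{eq:block}) and (\ref{eq:reduction}) did not use how $W$ is formed, so both still hold. A transcript $w$ occurs exactly when each encoder, on hearing the earlier messages of $w$, sends its own messages of $w$. Therefore
\begin{align*}
\mathbf{1}\{W=w\}=\prod_{\cS\in\bS}\mathbf{1}\{X^n_{\cS}\in\mathcal{A}_{\cS}(w)\}
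\end{align*}
for suitable sets $\mathcal{A}_{\cS}(w)$. Averaging over the conditionally independent blocks $X_{\cS}^{>t}$ gives (\ref{eq:product}). Proposition \ref{prop:single}(a) then yields $\Delta'_t\geq\kappa_0(\bS)d^2-o(d^2)$, and the proof ends as in Section \ref{sec:proof2}.

\section{Numerical Results}\label{sec:numerical}

Consider the bivariate Student source with four degrees of freedom,
\begin{align*}
p(x_1,x_2)\propto(4+x_1^2+x_2^2)^{-3}.
\end{align*}
Its components are uncorrelated but dependent. The variables
\begin{align*}
u\triangleq\frac4{4+X_1^2},\qquad c\triangleq\frac{4+X_1^2}{4+X_1^2+X_2^2}
\end{align*}
have laws $\mathrm{Beta}(2,\frac12)$ and $\mathrm{Beta}(\frac52,\frac12)$, and $c$ is independent of $X_1$. Differentiation gives
\begin{align*}
H_{11}&=\tfrac32u\,(c-2(1-u)c^2),\\
H_{12}^2&=9u^2(1-u)c^3(1-c).
\end{align*}
From the beta moments, $\E[H_{12}^2]=\frac3{80}$, $\var(H_{11})=\frac9{40}$, and $\E[\var(H_{11}|X_1)]=\frac{1231}{36960}$.

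\begin{table}[t]
\caption{Coefficient of $d^2$ in the rate loss of the Student source}\label{tab:student}
\centering
\begin{tabular}{lcc}
\hline
System & Exact & Approx.\\
\hline
Separate encoders, constant $\Psi_{\cS}$ & $21/160$ & $0.131$\\
Separate encoders, optimal & $2617/73920$ & $0.035$\\
Interactive encoders, optimal & $3/160$ & $0.019$\\
Centralized encoder & $0$ & $0$\\
Wyner--Ziv coding of $X_1$ given $X_2$ & $1231/147840$ & $0.008$\\
\hline
\end{tabular}
\end{table}

Table \ref{tab:student} lists the resulting coefficients. Its first row is the scheme of Section \ref{sec:proof1} with constant $\Psi_{\cS}$, which amounts to the usual additive Gaussian test channels. That scheme loses about $3.7$ times as much as the optimal one. Interaction removes a further $47$ percent of the optimal loss.

\section{Conclusion}\label{sec:conclusion}

We have found the leading term of the loss caused by separate encoding of smooth sources, with and without interaction. To this order, Berger--Tung coding is optimal among all noninteractive block codes.

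Three questions remain. First, our results are asymptotic and do not show that Berger--Tung coding is exactly optimal at a positive distortion. Second, for overlapping encoders we have proved only the upper bound of Theorem \ref{thm:1}. Encoders that share a source remain dependent given $T$, so the reduction in Section \ref{sec:proof2} does not apply. Third, densities with jumps or kinks are not covered, and their loss may be of a different order.

\appendices

\section{Proof of Proposition \ref{prop:BT}}\label{app:BT}

For finite alphabets, (a) is the sum rate of the Berger--Tung inner bound with decoder side information \cite{Berger78,Tung78,WA08}.

Part (b) is the successive scheme of Kaspi \cite{Kaspi85} without binning. List the auxiliaries as $U_1,U_2,\cdots$, with the $A_{\cS}$ first. At turn $k$ the speaker $\cS$ covers its block with a codeword drawn conditionally on the codewords already announced. This takes rate
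\begin{align*}
I(X_{\cS};U_k|U^{k-1})=I(X;U_k|U^{k-1}).
\end{align*}
The Markov lemma \cite[Ch.~12]{EK11} keeps all sequences jointly typical, and the rates sum to $I(X;U)$.

For general alphabets we quantize, writing $[\cdot]$ for a finite quantization. By martingale convergence, $\hat X$ is approximated in $L^2$ by a function of $([U],[Y])$, where each auxiliary is quantized separately. In (b), we let $[A_{\cS}]$ refine the quantization used by the second channels. Quantizing $U$ preserves the channel structure and does not increase $I(X;U|Y)$. With $[U]$ fixed, $I(X;[U]|[Y])\to I(X;[U]|Y)$ as $[Y]$ is refined.

Finally, quantize each $X_i$ so that $[X_i]\to X_i$ in $L^2$. Replace each channel by its conditional expectation given $[X_{\cS}]$. The channels converge in $L^1$, so the law of $(X,Y,[U])$ converges in total variation, and the conditional entropies of $[U]$ converge. The reconstruction is bounded and the law of $X$ is fixed, so the distortions converge as well. We apply the finite-alphabet result with distortion $([X_i]-\hat X_i)^2$ and return to $X_i$ by Minkowski's inequality.

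\section{Proof of Proposition \ref{prop:posterior}}\label{app:posterior}

The negative log-density is strongly convex, so the mode $m$ is unique. Let $\zeta$ be standard Gaussian, and define
\begin{align*}
g(z)\triangleq-\frac1d\big(f(m+\sqrt d\,z)-f(m)-\sqrt d\,\nabla f(m)^Tz\big).
\end{align*}
Since $m/d+\nabla f(m)=0$, the density of $\mu$ with respect to $\gamma_m$ at $m+\sqrt d\,z$ is $e^{d\cdot g(z)}/\E[e^{d\cdot g(\zeta)}]$. Taylor's theorem gives
\begin{align}
|g(z)|&\leq\tfrac12K'\|z\|^2,\label{eq:g1}\\
|g(z)+\tfrac12z^TMz|&\leq\tfrac12\omega(\sqrt d\,\|z\|)\|z\|^2.\label{eq:g2}
\end{align}

Let $\Gamma(\tau)\triangleq\log\E[e^{\tau g(\zeta)}]$. By (\ref{eq:g1}), $\Gamma'''$ is uniformly bounded for $0\leq\tau\leq1/(2K')$. Hence
\begin{align*}
D(\mu\|\gamma_m)=d\,\Gamma'(d)-\Gamma(d)=\frac{d^2}2\var(g(\zeta))+O(d^3).
\end{align*}
The same domination gives
\begin{align*}
\frac1d\int(x_i-m_i)^2\mu(\mathrm{d}x)=1+d\,\mathrm{cov}(\zeta_i^2,g(\zeta))+O(d^2).
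\end{align*}
By (\ref{eq:g2}), $g(\zeta)+\frac12\zeta^TM\zeta\to0$ in $L^2$, uniformly in $f$. The proposition now follows from $\var(\frac12\zeta^TM\zeta)=\frac12\|M\|_F^2$ and $\mathrm{cov}(\zeta_i^2,\frac12\zeta^TM\zeta)=M_{ii}$.

\section{Proof of Proposition \ref{prop:decouple}}\label{app:decouple}

Fix $y$ and omit it from the notation. Let $s\triangleq\sqrt d$ and $A\triangleq X+\sqrt s\,N$, with $N$ standard Gaussian. Define
\begin{align*}
\alpha(x,a)\triangleq\exp\Big(&V(x)-V(a)-\nabla V(a)^T(x-a)\\
&-\frac K2\|x-a\|^2\Big).
\end{align*}
The Hessian bound gives $e^{-K\|x-a\|^2}\leq\alpha(x,a)\leq1$. As in rejection sampling, accept $A$ with probability $\alpha(X,A)$. Set $Z\triangleq(0,A)$ on acceptance and $Z\triangleq(1,X)$ otherwise.

\emph{Part (a).} Given $Z=(1,x)$, the source is deterministic. Given $Z=(0,a)$, the factor $e^{V(x)}$ in $\alpha$ cancels the source density. The density of $X$ is then proportional to
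\begin{align*}
\exp\Big(-\nabla V(a)^T(x-a)-\frac{K+1/s}2\|x-a\|^2\Big).
\end{align*}
This is Gaussian with covariance a multiple of $I$, so its components are independent.

\emph{Part (b).} Given $X=x$, the rejection probability satisfies
\begin{align*}
\rho(x)\leq K\,\E\|\sqrt s\,N\|^2=K\ell s\triangleq\eta_0.
\end{align*}
Take $d$ small enough that $\eta_0\leq\frac12$. Let $\mathsf{K}^0(\cdot|x)$ be the law of $Z$ given $X=x$ and acceptance. Then $\mathsf{K}=(1-\eta_0)\mathsf{K}^0+\eta_0\mathsf{K}^1$, where the channel $\mathsf{K}^1$ outputs $(1,x)$ with probability $\rho(x)/\eta_0$ and otherwise uses $\mathsf{K}^0$. By convexity and data processing,
\begin{align}
D(\mathsf{K}\mu\|\mathsf{K}\gamma_m)\leq\eta_0D(\mu\|\gamma_m)+D(\mathsf{K}^0\mu\|\mathsf{K}^0\gamma_m).\label{eq:split}
\end{align}

The laws $\mathsf{K}^0(\cdot|x)$ form an exponential family with natural parameter $x$ and sufficient statistic
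\begin{align*}
\theta(a)\triangleq(K+1/s)a-\nabla V(a).
\end{align*}
This statistic is $(2K+1/s)$-Lipschitz. Acceptance has probability at least $\frac12$, so $\E\|A-x\|^2\leq2\ell s$ under $\mathsf{K}^0(\cdot|x)$. The covariance of $\theta(A)$, which is the Hessian of the log-partition function, therefore has norm at most $C_s\triangleq2\ell s(2K+1/s)^2$ for every $x$. It follows that
\begin{align*}
D(\mathsf{K}^0(\cdot|x)\|\mathsf{K}^0(\cdot|x'))\leq\frac{C_s}2\|x-x'\|^2.
\end{align*}

Talagrand's inequality \cite{Talagrand96} states that the quadratic Wasserstein distance satisfies
\begin{align}
\mathcal{W}_2^2(\mu,\gamma_m)\leq2d\,D(\mu\|\gamma_m).\label{eq:talagrand}
\end{align}
Averaging over an optimal coupling and using joint convexity, we obtain $D(\mathsf{K}^0\mu\|\mathsf{K}^0\gamma_m)\leq C_sd\,D(\mu\|\gamma_m)$. With (\ref{eq:split}), this proves (b) for
\begin{align*}
\eta\triangleq K\ell\sqrt d+2\ell\sqrt d\,(1+2K\sqrt d)^2.
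\end{align*}

\section{Proof of Proposition \ref{prop:single}}\label{app:single}

Define a bounded symmetric random matrix $\Phi=\Phi(X,Y)$ as follows. For $i\not\sim j$, let $\Phi_{ij}\triangleq H_{ij}$. For $i,j\in\cS$, let $\Phi_{ij}\triangleq0$ in case (a) and $\Phi_{ij}\triangleq H_{ij}-\E[H_{ij}|X_{\cS}]$ in case (b). Then
\begin{align}
\varphi\triangleq\E\|\Phi\|_F^2=\sum_{i,j}\E[\Phi_{ij}H_{ij}]\label{eq:phi}
\end{align}
equals $4\kappa_0(\bS)$ in case (a) and $4\kappa(\bS)$ in case (b). We may assume $\varphi>0$.

Consider any sequence $d\downarrow0$ and any corresponding choices of $(T,W,\hat X)$ with $\Delta\triangleq\Delta(F,\hat X)=O(d^2)$. It suffices to show that $\liminf\Delta/d^2\geq\varphi/4$. Fix $\epsilon\in(0,1)$. The implied constants below may depend on $\epsilon$.

\emph{Step 1: The log-likelihood ratio.}
Let $L(x)\in[-\infty,\infty)$ be the logarithm of the density of $P_{X|F}$ with respect to $\gamma_{\hat X}$. By (\ref{eq:product}), we may take
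\begin{align}
L(x)=\sum_{\cS\in\bS}L_{\cS}(x_{\cS})-V(x,Y)+\lambda(x),\label{eq:L}
\end{align}
where $L_{\cS}(x_{\cS})\triangleq\log q_{\cS}(W,x_{\cS},T)+\frac{\|x_{\cS}\|^2}{2d}$, and $\lambda$ is affine with coefficients depending on $F$.

Let $\tilde X\triangleq\hat X+\sqrt d\,\zeta$, where $\zeta$ is standard Gaussian and independent of everything else. For bounded $f$,
\begin{align}
\E[f(X,F)]=\E[e^{L(\tilde X)}f(\tilde X,F)].\label{eq:change}
\end{align}
Also $\Delta=\E[\chi(L(\tilde X))]$, where $\chi(u)\triangleq ue^u-e^u+1$ and $\chi(-\infty)\triangleq1$. We have $\chi(u)\geq\frac12e^{-\epsilon}u^2$ for $|u|\leq\epsilon$. For $|u|>\epsilon$, we have $\chi(u)\geq c_\epsilon(1+e^u)$ with $c_\epsilon>0$.

Let $\mathcal{B}\triangleq\{x:|L(x)|>\epsilon\}$. Let $\bar L$ equal $L$ off $\mathcal{B}$ and $0$ on $\mathcal{B}$. The bounds on $\chi$ give
\begin{align}
&\E[\bar L(\tilde X)^2]\leq2e^\epsilon\Delta,\label{eq:L2}\\
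&\Prob(\tilde X\in\mathcal{B})+\Prob(X\in\mathcal{B})=O(d^2).\label{eq:bad}
\end{align}

We also need these bounds at shifted points. For fixed $v$,
\begin{align}
\E[f(\tilde X+\sqrt d\,v,F)]=\E[e^{v^T\zeta-\|v\|^2/2}f(\tilde X,F)].\label{eq:shift}
\end{align}
By H\"older's inequality, this is at most a constant times $(\E|f(\tilde X,F)|^{4/3})^{3/4}$. Taking $f=\mathbf{1}_{\mathcal{B}}$ and $f=|\bar L|^{3/2}$, we find that for $\xi=\tilde X$,
\begin{align}
\Prob(\xi+\sqrt d\,v\in\mathcal{B})&=O(d^{3/2}),\label{eq:shift1}\\
\big(\E|\bar L(\xi+\sqrt d\,v)|^{3/2}\big)^{2/3}&=O(d).\label{eq:shift2}
\end{align}
Both bounds also hold for $\xi=X$. This follows from (\ref{eq:change}) and (\ref{eq:bad}), because $e^L\leq e^\epsilon$ off $\mathcal{B}$ and $|\bar L|\leq1$.

\emph{Step 2: Second differences.}
Put $a\triangleq\epsilon\sqrt d$. For all $i,j$, including $i=j$, define
\begin{align*}
\delta_{ij}f(x)\triangleq{}&f(x+ae_i+ae_j)-f(x+ae_i)\\
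&-f(x+ae_j)+f(x).
\end{align*}
This operator annihilates affine functions. It also annihilates every finite function of $x_{\cS}$ unless $i,j\in\cS$.

For $i\not\sim j$, let $G_{ij}\triangleq0$. For $i,j\in\cS$, let $G_{ij}\triangleq\delta_{ij}L_{\cS}(X_{\cS})$ if the four values of $L_{\cS}$ are finite and the result has magnitude at most $5$. Otherwise let $G_{ij}\triangleq0$. We claim that
\begin{align}
\E[\Phi_{ij}G_{ij}]=0.\label{eq:orth}
\end{align}
Only $i,j\in\cS$ in case (b) needs an argument. There $G_{ij}$ is a bounded function of $(W_{\cS},T,X_{\cS})$. The pair $(W_{\cS},T)$ is independent of $(X,Y)$ given $X_{\cS}$, and $\E[\Phi_{ij}|X_{\cS}]=0$. This proves (\ref{eq:orth}).

By (\ref{eq:shift1}), outside an event of probability $O(d^{3/2})$ none of the four points in $\delta_{ij}L(X)$ lies in $\mathcal{B}$. All the $L_{\cS}$ are then finite at these points, and (\ref{eq:L}) gives
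\begin{align}
\delta_{ij}\bar L(X)+\delta_{ij}V(X,Y)=G_{ij}.\label{eq:second}
\end{align}
The truncation in $G_{ij}$ has no effect here, since the left side has magnitude at most $4\epsilon+Ka^2\leq5$ for small $d$.

All terms of (\ref{eq:second}) are bounded on the exceptional event too. Moreover, $\delta_{ij}V(X,Y)=\epsilon^2d\,(H_{ij}+o(1))$ uniformly. Multiplying (\ref{eq:second}) by $\Phi_{ij}$ and using (\ref{eq:phi}) and (\ref{eq:orth}), we obtain
\begin{align}
-\sum_{i,j}\E[\Phi_{ij}\,\delta_{ij}\bar L(X)]=\epsilon^2d\,\varphi+o(d).\label{eq:key}
\end{align}

\emph{Step 3: Passing to the Gaussian reference.}
Let $\hat\Phi\triangleq\E[\Phi|F]$. By (\ref{eq:talagrand}), $\E\|X-\hat X\|^2\leq4d\Delta+2\ell d=O(d)$. If $\Phi'(x,y)$ is bounded and Lipschitz in $x$, uniformly in $y$, then
\begin{align*}
\E\|\Phi-\hat\Phi\|_F^2&\leq\E\|\Phi-\Phi'(\hat X,Y)\|_F^2\\
&\leq2\E\|\Phi-\Phi'(X,Y)\|_F^2+O(d).
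\end{align*}
Such functions are dense in $L^2$, so $\Phi-\hat\Phi\to0$ in $L^2$. By boundedness, the convergence also holds in $L^3$. H\"older's inequality and (\ref{eq:shift2}) show that replacing $\Phi$ by $\hat\Phi$ changes the left side of (\ref{eq:key}) by $o(d)$.

Next replace $X$ by $\tilde X$. By (\ref{eq:change}), the $(i,j)$ term changes by
\begin{align*}
\E[(e^{L(\tilde X)}-1)\hat\Phi_{ij}\,\delta_{ij}\bar L(\tilde X)].
\end{align*}
The event $\tilde X\in\mathcal{B}$ contributes $O(d^2)$ by (\ref{eq:bad}). Off this event $|e^L-1|\leq2|\bar L|$, and $(\E|\bar L(\tilde X)|^3)^{1/3}=O(d^{2/3})$ by (\ref{eq:L2}). With (\ref{eq:shift2}), that part contributes $O(d^{5/3})$.

Applying (\ref{eq:shift}) to the four terms of $\delta_{ij}$ now turns (\ref{eq:key}) into
\begin{align}
-\E\Big[\bar L(\tilde X)\sum_{i,j}\hat\Phi_{ij}k_{ij}(\zeta)\Big]=d\,\varphi+o(d),\label{eq:final}
\end{align}
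where
\begin{align*}
\epsilon^2k_{ij}(\zeta)\triangleq{}&e^{\epsilon(\zeta_i+\zeta_j)-\epsilon^2(1+\mathbf{1}\{i=j\})}\\
&-e^{\epsilon\zeta_i-\epsilon^2/2}-e^{\epsilon\zeta_j-\epsilon^2/2}+1.
\end{align*}

\emph{Step 4: The constant.}
As $\epsilon\to0$, $k_{ij}(\zeta)\to\zeta_i\zeta_j-\mathbf{1}\{i=j\}$ in $L^2$. For symmetric $M$ we have $\var(\zeta^TM\zeta)=2\|M\|_F^2$. Hence there is $\beta(\epsilon)\to0$ such that, for all symmetric $M$,
\begin{align*}
\E\Big[\Big(\sum_{i,j}M_{ij}k_{ij}(\zeta)\Big)^2\Big]\leq(2+\beta(\epsilon))\|M\|_F^2.
\end{align*}
The matrix $\hat\Phi$ is independent of $\zeta$, and $\E\|\hat\Phi\|_F^2\leq\varphi$. The Cauchy--Schwarz inequality applied to (\ref{eq:final}), together with (\ref{eq:L2}), gives
\begin{align*}
(d\,\varphi+o(d))^2\leq2e^\epsilon\Delta\,(2+\beta(\epsilon))\,\varphi.
\end{align*}
Thus
\begin{align*}
\liminf\frac{\Delta}{d^2}\geq\frac{\varphi}{2e^\epsilon(2+\beta(\epsilon))}.
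\end{align*}
Letting $\epsilon\to0$ gives $\varphi/4$, as required.

\end{document}
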